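\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\divi}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
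\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\title{A Macaulay formula for vertical systems and sparse discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the resultant of any vertical system of $n+1$ equations in $n$ variables, taken with its natural multiplicity, is the determinant of an explicit matrix of linear forms divided by one of its principal minors. The matrix is indexed by the lattice points of a polytope, and the minor is selected by a rule that depends only on the exponents and on the matroid of the coefficient matrix. This extends the formulas of Macaulay and D'Andrea to systems with dependent coefficients. In particular, every $\cA$-discriminant, including the hyperdeterminant of any format, is a determinant divided by one of its minors, with no extraneous factor and no smoothness hypothesis. The same construction gives a monomial basis for the quotient ring of a generic square vertical system.
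\end{abstract}

\maketitle

\section{Introduction}

Macaulay \cite{Mac02} showed that the resultant of $n+1$ dense polynomials in $n$ variables is a quotient of two determinants. The rows of the numerator are monomial multiples of the given polynomials, and the denominator is one of its principal minors. D'Andrea \cite{DA02} extended this to sparse resultants. D'Andrea, Jeronimo and Sombra \cite{DJS23} then obtained such a formula from a single mixed subdivision, as conjectured by Canny and Emiris \cite{CE00}.

These formulas concern equations with independent coefficients. They do not cover the other central object of \cite{GKZ94}, the $\cA$-discriminant, whose defining equations
\begin{equation}\label{eq:critical}
f=x_1\frac{\partial f}{\partial x_1}=\dots=x_n\frac{\partial f}{\partial x_n}=0,\qquad f=\sum_{a\in\cA}u_ax^a,
\end{equation}
all involve the same parameters. Substituting \eqref{eq:critical} into a sparse resultant gives the principal $\cA$-determinant, in which the discriminants of the proper faces of $\conv(\cA)$ occur as further factors \cite[Chapter 10]{GKZ94}. We prove a Macaulay formula for a class of systems that contains both the sparse systems and \eqref{eq:critical}.

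\subsection*{Vertical systems}
Let $C\in\CC^{s\times m}$ have rank $s$, and let $B\in\ZZ^{n\times m}$ have columns $b_1,\dots,b_m$. The associated \emph{vertical system} is
\[
F=C(u\star x^B),\qquad u\star x^B=(u_1x^{b_1},\dots,u_mx^{b_m})^\top,
\]
with parameters $u\in\CC^m$ and unknowns $x\in\TT^n=(\CC^*)^n$ \cite{HR25,FHP25}. Such systems describe the steady states of reaction networks. They are also studied as engineered complete intersections \cite{Est24} and as sections of toric vector bundles \cite{KKS25,Che26}. Sparse systems are those for which the column matroid $M$ of $C$ is a direct sum of matroids of rank one. In general, the place of the Minkowski sum of the Newton polytopes is taken by
\[
P_F=\conv\Big\{\sum_{j\in I}b_j : I\text{ is a basis of }M\Big\}.
\]

\subsection*{Resultants}
Checa and Kaihnsa \cite{CK26} determined the codimension of the closure of the set of parameters for which $F$ has a zero. When this closure is a hypersurface, they call its irreducible equation $\Res_F$ the resultant of $F$. They compute it in special cases, and leave open its degree and the existence of formulas like those known for sparse resultants \cite[Section 4.3]{CK26}.

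The problem reduces to the case $s=n+1$ (Corollary~\ref{cor:general}). In that case we follow the convention of \cite{DS15} and put
\[
\cR_F=\Res_F^{\,d_F},
\]
where $d_F$ is the number of zeros of $F$ at a general point of the hypersurface. We put $\cR_F=1$ if the codimension is larger than one.

The Newton polytope of $\cR_F$ can be computed tropically \cite{DFS07,Est25,EMM26}. For the polynomial itself, the general tool is Cayley's method. It expresses the discriminant of a smooth variety, or the resultant of a globally generated vector bundle, as the determinant of a sufficiently twisted Koszul complex \cite[Chapters 2 and 3]{GKZ94}, \cite{Cuk97}. This is an alternating product of minors of all the differentials, and suitable minors still have to be found. Closed formulas are available when $m-s\le2$ \cite{GKZ94,DS02,CK26}. To our knowledge, no formula of Macaulay's kind was known for general $\cA$-discriminants.

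\subsection*{Main results}
The polytope $P_F$ can be too small to index a resultant matrix (Example~\ref{ex:square}). We therefore add to it a polytope $K$, which we call a \emph{generic padding}; an explicit choice is given in Proposition~\ref{prop:padding}. Construction~\ref{con:main} assigns to each lattice point $p$ of $Q=P_F+K$ an integer $\kappa(p)\ge s-n$, its \emph{level}, which depends on $C$ only through $M$. To each point of positive level it also assigns a Laurent polynomial $g_p$ supported in $Q$. This is a monomial times a linear combination of the equations of $F$.

\begin{mainthm}[Theorem~\ref{thm:macaulay}]\label{thm:A}
Let $F$ be any vertical system with $s=n+1$. Let $H$ be the square matrix, indexed by $Q\cap\ZZ^n$, whose rows are the coefficient vectors of the $g_p$. Let $E$ be its principal submatrix on the points of level at least two. Then $\det E\ne0$ and, up to a nonzero scalar,
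\[
\cR_F=\frac{\det H}{\det E}.
\]
In particular, $\deg\cR_F$ is the number of points of level one.
\end{mainthm}

For sparse systems $K$ can be taken to be a point, and we obtain a formula of the same shape and size as those of \cite{DA02,DJS23}. The exponent $d_F$ cannot be removed by a combinatorial rule, because $M$ and $B$ do not determine the degree of $\Res_F$ (Example~\ref{ex:octahedron}). For discriminants this exponent is one.

\begin{mainthm}[Theorem~\ref{thm:disc}]\label{thm:B}
Let $\cA$ be any finite set that affinely generates $\ZZ^n$. Up to a nonzero rational scalar, the $\cA$-discriminant equals $\det H/\det E$. Here $H$ is an explicit matrix of size at most $(n+1)^{3n}\Vol(\conv\cA)$, each entry of $H$ is a rational multiple of a single coefficient $u_a$, and $E$ is an explicit principal submatrix of $H$.
\end{mainthm}

This includes hyperdeterminants of all formats. The proof of Theorem~\ref{thm:A} rests on the following counterpart of the mixed monomial bases of Emiris--Rege \cite{ER94} and Pedersen--Sturmfels \cite{PS96}.

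\begin{mainthm}[Theorem~\ref{thm:basis}]\label{thm:C}
Let $F$ be any vertical system with $s=n$. The monomials $x^p$, where $p\in Q\cap\ZZ^n$ has level zero, form a basis of $\CC(u)[x^{\pm}]/\langle F\rangle$.
\end{mainthm}

We cut $Q$ into an inner polytope and layers parallel to facets, and descend to the layers. This strategy is due to Macaulay and D'Andrea \cite{Mac02,DA02}. Like D'Andrea's, our construction is recursive; we do not claim that it comes from a single mixed subdivision in the sense of \cite{EMM26}. The new difficulty is that a vertical system has no preferred equations. Removing an equation becomes contraction of a matroid element, and the resulting polytope need not be a Minkowski summand of $P_F$. The linear combination used in a row must also change with the lattice point. The padding is designed to handle both problems at every stage of the recursion. Theorem~\ref{thm:C} replaces the Canny--Emiris construction, which \cite{DA02} uses on the inner polytope.

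\subsection*{Structure of the paper}
Section~\ref{sec:2} describes the contractions and faces of a vertical system and derives a Poisson formula. Section~\ref{sec:3} constructs the matrices. Section~\ref{sec:4} proves the three theorems and discusses the irreducible resultant.

\medskip
We use the following conventions.
\begin{enumerate}
\item We write $[m]=\{1,\dots,m\}$ and $b_I=\sum_{j\in I}b_j$, and we omit braces around singletons.
\item For a polytope $P\subset\RR^n$, we put $h_P(v)=\min_{z\in P}\langle v,z\rangle$, and $P^v$ is the face where the minimum is attained. $\Vol$ is $n!$ times the Euclidean volume.
\item $P$ is a \emph{summand} of $Q$ if $Q=P+S$ for a polytope $S$. We use the cancellation law: $S+P\subseteq S'+P$ implies $S\subseteq S'$.
\item The symbol $\doteq$ means equality up to a factor in $\CC^*$. The empty matrix has determinant $1$.
\end{enumerate}

\section{Contractions and faces of vertical systems}\label{sec:2}

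In this section we introduce the two operations used in the recursion and describe their effect on the zeros. We allow $n=0$, $s=0$, repeated exponents, loops and coloops, since all of these arise along the way.

\subsection{Matroids}
We refer to \cite{Oxl11} for matroid terminology. Only the row space $\Row(F)\subseteq\CC^m$ of $C$ will matter, and we call $s$ the \emph{rank} of $F$. For nonzero $r\in\Row(F)$, put
\[
f_r=\sum_{k}r_ku_kx^{b_k},\qquad \Delta_r=\conv\{b_k:k\in\supp r\}.
\]
For an independent set $J$, the \emph{contraction} $F/J$ has the same exponents and the row space $\{r\in\Row(F):r_j=0\text{ for }j\in J\}$. Its bases are the sets $I\setminus J$, where $I\supseteq J$ is a basis of $M$. We keep the ground set $[m]$, so the elements of $J$ become loops.

A nonzero vector of $\Row(F)$ is \emph{elementary} if its support is minimal. Elementary vectors of $F/J$ are elementary for $F$. For a basis $I$ and $j\in I$, let $r^{I,j}\in\Row(F)$ be the vector with coordinate $1$ at $j$ and $0$ on $I\setminus j$. The elementary vectors are the nonzero multiples of the $r^{I,j}$, and
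\begin{equation}\label{eq:exchange}
\supp r^{I,j}=\{k:(I\setminus j)\cup k\text{ is a basis}\}.
\end{equation}
Hence, for $r=r^{I,j}$,
\begin{equation}\label{eq:rowpolytope}
\Delta_r=P_{F/(I\setminus j)},\qquad b_{I\setminus j}+\Delta_r\subseteq P_F.
\end{equation}

The space $\Row(F)$ is the direct sum of its subspaces supported on the connected components of $M$. We call the corresponding systems $D$ the \emph{components} of $F$. Each elementary vector belongs to one component, and $P_F=\sum_DP_D$.

Let $\cW_F\subseteq\TT^n\times\CC^m$ be the zero scheme of $F$, and let $\pi$ be the projection to $\CC^m$. For a basis $I$, the equations express the $u_j$ with $j\in I$ in terms of $x$ and the other parameters. So $\cW_F$ is smooth and irreducible of dimension $n+m-s$.

If $s=n$, the general fiber of $\pi$ is finite and reduced. We denote its cardinality by $N(F)$. This is the dimension over $\CC(u)$ of
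\[
\cO_F=\CC(u)[x^\pm]/\langle F\rangle,
\]
which is either zero or the function field of $\cW_F$. If $s=n+1$, then $\cR_F$ is an equation of the divisor $\pi_*[\cW_F]$.

\begin{lemma}\label{lem:flat}
Suppose that $\dim P_F<n$. Then $N(F)=0$ if $s=n$, and $\cR_F=1$ if $s=n+1$.
\end{lemma}

\begin{proof}
Let $v\in\ZZ^n\setminus 0$ be constant on $P_F$. By \eqref{eq:exchange}, the generators $f_{r^{I,j}}$ of $\langle F\rangle$ are homogeneous for the grading $v$. Every fiber of $\pi$ is therefore invariant under a one-dimensional subtorus, so it is empty or infinite.
\end{proof}

\subsection{Facial systems}
For each primitive $v\in\ZZ^n$, fix a linear map $\tau_v\colon\ZZ^n\to\ZZ^{n-1}$ such that $b\mapsto(\langle v,b\rangle,\tau_v(b))$ is an automorphism of $\ZZ^n$. We call $\langle v,b_j\rangle$ the \emph{weight} of $j$, and a basis of least total weight is \emph{$v$-minimal}. For $r\ne0$, let $\ini_v r$ be obtained from $r$ by keeping only the nonzero coordinates of least weight.

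\begin{definition}
The \emph{facial system} $F^v$ is the vertical system in $n-1$ variables with exponents $\tau_v(b_j)$ and with row space spanned by the vectors $\ini_v r$, for $0\neq r\in\Row(F)$.
\end{definition}

The next two lemmas are standard facts about initial matroids. We prove them in the form that we need.

\begin{lemma}\label{lem:facial}
\leavevmode
\begin{enumerate}
\item If $I$ is a $v$-minimal basis, the vectors $\ini_v r^{I,j}$, $j\in I$, form a basis of $\Row(F^v)$ and restrict to the standard basis of $\CC^I$.
\item The bases of $F^v$ are the $v$-minimal bases of $F$. In particular, $P_{F^v}=\tau_v(P_F^v)$.
\item Every elementary vector of $F^v$ equals $\ini_v r$ for an elementary vector $r$ of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:exchange}, $j$ has least weight in $\supp r^{I,j}$. Write a nonzero $r\in\Row(F)$ as $\sum_{j\in I}r_jr^{I,j}$. Then $\ini_vr$ is the sum of the vectors $r_j\ini_vr^{I,j}$ over the $j$ of least weight in $I\cap\supp r$. This proves (i), and shows that $I$ is a basis of $F^v$.

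The space $\Row(F^v)$ is spanned by vectors supported in a single weight. So any basis $J$ of $F^v$ has the same multiset of weights as $I$. The matrix $(r^{I,j}_k)_{j\in I,k\in J}$ is block triangular with respect to the weights. Its diagonal blocks are those of the invertible block diagonal matrix $((\ini_vr^{I,j})_k)_{j\in I,k\in J}$. Hence $J$ is a $v$-minimal basis of $F$, which proves (ii). Part (iii) follows from (i) and (ii).
\end{proof}

For the rest of this section, $i\in[m]$ is not a loop and $G=F/i$. We have $b_i+P_G\subseteq P_F$, so
\begin{equation}\label{eq:e}
e(v)\coloneqq\langle v,b_i\rangle+h_{P_G}(v)-h_{P_F}(v)\ \ge\ 0.
\end{equation}

\begin{lemma}\label{lem:e}
Let $I$ be a $v$-minimal basis of $G$, and let $r=r^{I\cup i,i}\in\Row(F)$. Then $e(v)=\langle v,b_i\rangle-h_{\Delta_r}(v)$.
\end{lemma}

\begin{proof}
Take $k\in\supp(\ini_vr)$. Lemma~\ref{lem:facial}(i), applied to $G$, gives vectors of $\Row(F^v)$ that restrict to the standard basis of $\CC^I$. The vector $\ini_vr$ vanishes on $I$ but not at $k$. So $I\cup k$ is a basis of $F^v$, that is, a $v$-minimal basis of $F$. Therefore $h_{P_F}(v)=h_{P_G}(v)+\langle v,b_k\rangle=h_{P_G}(v)+h_{\Delta_r}(v)$.
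\end{proof}

\subsection{Zeros at infinity}
Assume $n\ge1$. We compactify $\cW_G$ as in \cite{KKS25,Che26}. Let $X$ be a smooth projective toric variety whose fan refines the normal fan of $P_G$, and let $Y$ be the closure of $\cW_G$ in $X\times\CC^m$. For a cone $\sigma$, choose a basis $I$ of $G$ that is minimal for every vector in $\sigma$. By \eqref{eq:exchange}, the equations
\begin{equation}\label{eq:chart}
u_j+\sum_{k\notin I}r^{I,j}_k\,u_k\,x^{b_k-b_j}=0,\qquad j\in I,
\end{equation}
of $G$ are regular on the chart $U_\sigma\times\CC^m$, and they define $Y$ there. Thus $Y$ is a vector bundle over $X$, with fiber coordinates $u_k$, $k\notin I$, over $U_\sigma$.

If $v$ is the primitive generator of a ray, its chart is $\CC\times\TT^{n-1}$, with coordinates $(t,y)$ such that $x^b=t^{\langle v,b\rangle}y^{\tau_v(b)}$. By \eqref{eq:chart} and Lemma~\ref{lem:facial}(i), the divisor $t=0$ of $Y$ in this chart is $\cW_{G^v}$. For any other primitive $v$ we have $\dim P_G^v<n-1$, so Lemma~\ref{lem:flat} applies to $G^v$. Such vectors contribute nothing to the sums and products below.

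Choose $r\in\Row(F)$ with $r_i=1$, and consider the rational function
\[
\phi=x^{-b_i}f_r=u_i+\psi
\]
on $Y$. It does not depend on $r$, because two choices differ by an element of $\Row(G)$. Neither $G$ nor $\psi$ involves $u_i$. Over the torus, the zero scheme of $\phi$ is $\cW_F$. In the chart of a ray $v$, take $r$ as in Lemma~\ref{lem:e}. Then $t^{e(v)}\phi$ is regular, and its restriction to $t=0$ is a nonzero linear form in the fiber coordinates. Therefore
\begin{equation}\label{eq:div}
\divi\phi=[\overline{\cW_F}]-\sum_ve(v)\,[\overline{\cW_{G^v}}].
\end{equation}

The first consequence extends the Poisson formula of \cite{PS93,DS15}.

\begin{proposition}\label{prop:poisson}
Let $s=n+1$, and let $\Nm(\phi)\in\CC(u)$ be the determinant of multiplication by $\phi$ on $\cO_G$. Then
\[
\cR_F\doteq\Nm(\phi)\prod_v\cR_{G^v}^{\,e(v)},
\]
where $v$ runs over the primitive vectors. In particular, $\deg_{u_i}\cR_F=N(F/i)$.
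\end{proposition}

\begin{proof}
Here $\dim Y=m$ and $\pi\colon Y\to\CC^m$ is proper. By \cite[Proposition 1.4]{Ful98}, $\pi_*\divi\phi$ is the divisor of the norm of $\phi$ if $\pi$ is surjective, and is zero otherwise. In the second case $\cO_G=0$ and $\Nm(\phi)=1$. The formula follows by pushing forward \eqref{eq:div}. Finally, $\Nm(u_i+\psi)$ is monic of degree $N(G)$ in $u_i$, and the systems $G^v$ do not involve $u_i$.
\end{proof}

The second consequence describes the zeros of a square system as $u_i\to\infty$. It follows the degeneration argument of Bernstein \cite{Ber75}.

\begin{proposition}\label{prop:asymptotics}
Let $s=n$. Fix general values of the $u_j$ with $j\ne i$, and put $u_i=-T$. For large real $T$, the zeros of $F$ are indexed by the triples $(v,\eta,\theta)$, where $v$ is primitive with $e(v)>0$, $\eta\in\TT^{n-1}$ is a zero of $G^v$, and $\theta$ is an $e(v)$-th root of a certain constant $c_{v,\eta}\neq0$. The zero $\zeta$ indexed by $(v,\eta,\theta)$ satisfies
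\begin{equation}\label{eq:asymptotics}
\zeta^p=\theta^{\langle v,p\rangle}\,\eta^{\tau_v(p)}\,T^{-\langle v,p\rangle/e(v)}\,(1+o(1))\qquad\text{for each }p\in\ZZ^n
\end{equation}
as $T\to\infty$. In particular, $N(F)=\sum_ve(v)N(G^v)$.
\end{proposition}

\begin{proof}
Now $\dim Y=m+1$, and the fiber $\Gamma\subseteq X$ of $Y$ over $u$ does not depend on $u_i$. By generic smoothness it is a smooth projective curve, possibly empty or disconnected. The part of $Y$ over an orbit of codimension at least two has dimension less than $m$, so $\Gamma$ misses these orbits. It meets the orbit of a ray $v$ in the zero scheme of $G^v$, which is reduced. Hence $t$ is a local coordinate on $\Gamma$ at each such zero $\eta$.

If $e(v)=0$, then $\psi$ is regular at $\eta$. If $e(v)>0$, the restriction of $t^{e(v)}\psi$ to $\cW_{G^v}$ is a nonzero function on an irreducible variety of dimension $m$. So its value $c_{v,\eta}$ at $\eta$ is nonzero for general parameters, and $\psi=c_{v,\eta}t^{-e(v)}(1+O(t))$ near $\eta$. The function $\psi$ has no other poles on $\Gamma$.

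The zeros of $F$ are the points of $\Gamma\cap\TT^n$ at which $\psi=T$. Since $\Gamma$ is compact, for large $T$ they all lie near the poles. Exactly $e(v)$ of them lie near $\eta$, and they satisfy $y\to\eta$ and $t=\theta T^{-1/e(v)}(1+o(1))$ with $\theta^{e(v)}=c_{v,\eta}$. This proves \eqref{eq:asymptotics}. The count follows because $u$ is general for all but finitely many $T$.
\end{proof}

\section{Paddings, layers and matrices}\label{sec:3}

This section contains the construction. It is polyhedral and applies to systems of any rank.

\subsection{Paddings}
We first show that $P_F$ has to be enlarged.

\begin{example}\label{ex:square}
Take the system \eqref{eq:critical} with $\cA=\{0,1\}^2$. Its resultant $u_{00}u_{11}-u_{01}u_{10}$ has degree two. Any three elements form a basis, so $P_F=[1,2]^2$. A generic translate of $P_F$ contains only one lattice point. The resultant therefore cannot divide a nonzero determinant of linear forms indexed by this translate.
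\end{example}

\begin{definition}\label{def:padding}
A \emph{contraction polytope} of $F$ is a polytope $P_{D/J}$, where $D$ is a component of $F$ and $J$ is a nonempty independent set of $D$. A polytope $K\subset\RR^n$ is a \emph{padding} for $F$ if every sum of at most $n$ contraction polytopes, with repetitions allowed, is a summand of $K$.

We call $K$ \emph{generic} if its edges have rational directions and its vertices lie in $U^n+\delta$. Here $U\subset\RR$ is some $\QQ$-vector space containing $1$, and $\delta\in\RR^n$ has coordinates that are linearly independent over $\QQ$ modulo $U$.
\end{definition}

For a component $D$ of rank $s_D$ and $1\le k\le s_D$, let $P_D^{(k)}$ be the convex hull of the points $b_I$, where $I$ is an independent set of $D$ of size $k$. These are the characteristic polytopes of \cite{KKS25}. Put
\[
Z_F=\sum_{D:\ s_D\ge2}\ \sum_{k=1}^{s_D}P_D^{(k)}.
\]
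For a sparse system, $Z_F=\{0\}$.

\begin{proposition}\label{prop:padding}
If $1,\delta_1,\dots,\delta_n$ are linearly independent over $\QQ$, then $K=nZ_F+\delta$ is a generic padding for $F$. If $s\le n+1$, then $P_F+K$ contains at most $(n+1)^{3n}\Vol(\conv\{b_1,\dots,b_m\})$ lattice points.
\end{proposition}

\begin{proof}
Genericity holds with $U=\QQ$. To see that $K$ is a padding, it suffices to show that each contraction polytope $P_{D/J}$ is a summand of $Z_F$. If $s_D=1$, it is a point. Otherwise, let $\rho$ be the rank function of $D$, and consider the matroid rank functions
\[
\rho_k(S)=\min(\rho(S),k),\qquad\rho_J(S)=\rho(S\cup J)-|J|.
\]
For a set function $g$ and distinct $j,l\notin S$, put $\partial g=g(S\cup j)+g(S\cup l)-g(S\cup j\cup l)-g(S)$. For a matroid rank function, this is $0$ or $1$. If $\partial\rho_J=1$, then neither $j$ nor $l$ lies in the closure of $S$, and so $\partial\rho_k=1$ for $k=\rho(S)+1\le s_D$. It follows that $g=\sum_{k=1}^{s_D}\rho_k-\rho_J$ is submodular.

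By the greedy algorithm \cite{Edm70}, the base polytope of a sum of submodular functions is the Minkowski sum of their base polytopes. Apply this to $\sum_k\rho_k=\rho_J+g$ and take images under $B$. This shows that $P_{D/J}$ is a summand of $\sum_kP_D^{(k)}$.

For the bound, the lattice polytope $P_F+nZ_F$ lies in $c\cdot\conv\{b_1,\dots,b_m\}$ for an integer $c\le s+n\binom{s+1}2\le(n+1)^3$. If it is not full-dimensional, its translate by $\delta$ has no lattice points. Otherwise, triangulate it into lattice simplices $\sigma$. The lattice points of $\sigma+\delta$ are interior, so they lie in a translate of the half-open parallelepiped spanned by the edges of $\sigma$ at a vertex. That translate contains exactly $\Vol(\sigma)$ lattice points. Summing over $\sigma$ gives the bound.
\end{proof}

\subsection{Layers}
Let $K$ be a generic padding for $F$, and put $Q=P_F+K$. For every nonzero $v\in\QQ^n$,
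\begin{equation}\label{eq:generic}
h_Q(v)\equiv\langle v,\delta\rangle\not\equiv0\pmod U.
\end{equation}
If $\dim Q<n$, then $Q$ lies in a hyperplane with a rational normal vector, so by \eqref{eq:generic} it has no lattice points. We therefore assume that $\dim Q=n$. We also assume $s\ge1$, and we let $i$ be the smallest element of $[m]$ that is not a loop.

Put $G=F/i$, and let $e$ be as in \eqref{eq:e}. Let $F'$ be the component of $F$ containing $i$, let $F''$ be the direct sum of the other components, and put $P'=P_{F'/i}$. Then $P'$ is a contraction polytope, and
\[
P_F=P_{F'}+P_{F''},\qquad P_G=P'+P_{F''}.
\]
We shrink $Q$ through the polytopes
\begin{equation}\label{eq:Qlambda}
Q_\lambda=K+(1-\lambda)P_F+\lambda(b_i+P_G),\qquad0\le\lambda\le1,
\end{equation}
whose support functions are $h_Q+\lambda e$. The lattice points of $Q_1=P_G+(K+b_i)$ are called \emph{inner}. If $n=0$, the unique lattice point is inner.

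For $0<\lambda<1$, the $Q_\lambda$ are full-dimensional and have a common normal fan, which refines those of $Q$ and $Q_1$. Let $\cV$ be the set of their primitive inward facet normals $v$ with $e(v)>0$. For $v\in\cV$, put
\[
\lambda_v(z)=\frac{\langle v,z\rangle-h_Q(v)}{e(v)},\qquad\text{so that}\qquad Q_\lambda=\{z\in Q:\lambda_v(z)\ge\lambda\text{ for all }v\in\cV\}.
\]
The \emph{depth} $\lambda(p)$ of a point $p\in Q$ is the minimum of $1$ and the numbers $\lambda_v(p)$.

\begin{definition}
A \emph{layer} with normal $v\in\cV$ and depth $\lambda\in(0,1)$ is a facet $L=Q_\lambda^v$ on which $\langle v,\cdot\rangle$ takes an integer value.
\end{definition}

\begin{lemma}\label{lem:layers}
\leavevmode
\begin{enumerate}
\item There are exactly $e(v)$ layers with normal $v$, and $\langle v,\cdot\rangle$ takes consecutive integer values on them.
\item Distinct layers have distinct depths. A lattice point $p\in Q$ that is not inner lies in exactly one layer. This layer has depth $\lambda(p)$, and its normal is the only $v\in\cV$ with $\lambda_v(p)=\lambda(p)$.
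\item If $v\notin\cV$ is primitive and $e(v)>0$, then $\dim P_{G^v}<n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The layers with normal $v$ correspond to the integers between $h_Q(v)$ and $h_Q(v)+e(v)$. Since $h_Q(v)\notin\ZZ$, this gives (i).

The depths of these layers, and the values of $\lambda_v$ on $\ZZ^n$, are congruent to $-\langle v/e(v),\delta\rangle$ modulo $U$. The vectors $v/e(v)$ are nonzero and pairwise distinct, hence so are these classes. In particular $\lambda_v(p)\ne0$, and $\lambda_v(p)\ne\lambda_{v'}(p)$ for $v\ne v'$. This gives (ii).

In (iii), $Q_{1/2}^v$ is not a facet, and it has $\frac12P_G^v$ as a summand.
\end{proof}

The next lemma shows that the inner polytope and each layer are again of the form that we started with.

\begin{lemma}\label{lem:inherit}
\leavevmode
\begin{enumerate}
\item The polytope $K+b_i$ is a generic padding for $G$.
\item For each layer $L$ with normal $v$, we have $\tau_v(L)=P_{G^v}+K_L$, where $K_L\subset\RR^{n-1}$ is a generic padding for $G^v$.
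\end{enumerate}
\end{lemma}

\begin{proof}
A component $D$ of $G$ of positive rank is a component of $F''$ or of $F'/i$. In the second case, $P_{D/J}$ is a summand of $P_{F'/(J\cup i)}$. So every contraction polytope of $G$ is a summand of a contraction polytope of $F$. This proves (i).

Next, a component $D$ of $G^v$ of positive rank is a component of $\widetilde D^v$, for some component $\widetilde D$ of $G$. An independent set $J$ of $D$ lies in a $v$-minimal basis of $\widetilde D$. Hence the $v$-minimal bases of $\widetilde D/J$ are the sets $I\setminus J$, where $I\supseteq J$ is a $v$-minimal basis of $\widetilde D$. It follows that $P_{D/J}$ is a summand of $P_{\widetilde D^v/J}=\tau_v\big((P_{\widetilde D/J})^v\big)$. Together with the first paragraph, this shows that every contraction polytope of $G^v$ is a summand of $\tau_v(P^v)$, for some contraction polytope $P$ of $F$.

Let $L=Q_\lambda^v$. Since $n\geq1$, we can write $K=K^-+P'$. By cancellation, every sum of at most $n-1$ contraction polytopes of $F$ is a summand of $K^-$. From \eqref{eq:Qlambda},
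\[
Q_\lambda=P_G+K_\lambda,\qquad K_\lambda=K^-+(1-\lambda)P_{F'}+\lambda(b_i+P').
\]
Put $K_L=\tau_v(K_\lambda^v)$. Taking faces and applying $\tau_v$ both preserve Minkowski sums. So $\tau_v(L)=P_{G^v}+K_L$, and $K_L$ is a padding for $G^v$.

Finally, put $U'=U+\QQ\langle v,\delta\rangle$, which contains $\lambda$. The edges of $K_L$ have rational directions, and its vertices lie in $(U')^{n-1}+\tau_v(\delta)$. The vector $(\langle v,\delta\rangle,\tau_v(\delta))$ is a unimodular transform of $\delta$. So the coordinates of $\tau_v(\delta)$ are linearly independent over $\QQ$ modulo $U'$.
\end{proof}

\subsection{Levels and reducers}

\begin{definition}
A \emph{reducer} for a lattice point $p$, with respect to a system $F$ and a polytope $Q$, is a pair $(r,j)$ such that $r$ is an elementary vector of $F$, $r_j=1$, and $p-b_j+\Delta_r\subseteq Q$.
\end{definition}

The padding allows us both to create reducers at inner points and to lift them from layers.

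\begin{lemma}\label{lem:reducers}
\leavevmode
\begin{enumerate}
\item Every inner point $p$ lies in $b_i+b_I+P_{F''}+K$ for some basis $I$ of $F'/i$. If $r=r^{I\cup i,i}\in\Row(F')$, then $(r,i)$ is a reducer for $p$ with respect to $F$ and $Q$.
\item Let $p$ be a lattice point of a layer $L=Q_\lambda^v$, and let $(\bar r,j)$ be a reducer for $\tau_v(p)$ with respect to $G^v$ and $\tau_v(L)$. Let $r$ be any elementary vector of $G$ with $\ini_vr=\bar r$. Then $p-b_j+\Delta_r\subseteq Q_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Carath\'eodory's theorem, a point of $(n+1)P'$ is a nonnegative combination of at most $n+1$ vertices of $P'$, with coefficients adding up to $n+1$. One coefficient is at least $1$. So $(n+1)P'$ is the union of the polytopes $b_I+nP'$ over the bases $I$ of $F'/i$. Since $nP'$ is a summand of $K$, we get $P'+K=\bigcup_I(b_I+K)$. This proves the first claim. By \eqref{eq:rowpolytope},
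\[
p-b_i+\Delta_r\subseteq (b_I+\Delta_r)+P_{F''}+K\subseteq P_{F'}+P_{F''}+K=Q.
\]

(ii) The vector $r$ is elementary for $F$, so it belongs to a component $D$ of $F$. By \eqref{eq:rowpolytope}, $\Delta_r=P_{D/J}$ with $|J|=s_D-1$. If $s_D\ge2$, this is a contraction polytope, and hence a summand of $K$. If $s_D=1$, then $D\ne F'$ because $r_i=0$, so $\Delta_r$ is a summand of $P_{F''}$. In both cases, $Q_\lambda=S+\Delta_r$ for a polytope $S$.

The polytope $p-b_j+\Delta_r^v$ contains $p$, so it lies in the hyperplane spanned by $L$. The map $\tau_v$ is injective on this hyperplane. The hypothesis therefore says that
\[
p-b_j+\Delta_r^v\subseteq L=S^v+\Delta_r^v.
\]
By cancellation, $p-b_j\in S$, and the claim follows.
\end{proof}

\begin{construction}\label{con:main}
For a system $F$ with a generic padding $K$, we define by induction on $s$ a level $\kappa(p)\ge0$ for each lattice point $p$ of $Q=P_F+K$, and a reducer for each point of positive level. If $s=0$, all levels are zero. Otherwise, let $i$ and $G$ be as above.
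\begin{enumerate}
\item If $p$ is inner, its level is one more than its level for $(G,K+b_i)$. If $\kappa(p)\ge2$, it keeps its reducer for $(G,K+b_i)$. If $\kappa(p)=1$, it receives a reducer $(r,i)$ from Lemma~\ref{lem:reducers}(i).
\item If $p$ lies in a layer $L$ with normal $v$, its level is that of $\tau_v(p)$ for $(G^v,K_L)$. If this is positive, the reducer of $\tau_v(p)$ is lifted by Lemmas~\ref{lem:facial}(iii) and~\ref{lem:reducers}(ii).
\end{enumerate}
Where there is a choice of reducer, any choice is allowed. If $(r,j)$ is the reducer of $p$, we put $g_p=x^{p-b_j}f_r$. For a set $S$ of points of positive level, $H[S]$ is the $S\times S$ matrix whose $(p,p')$ entry is the coefficient of $x^{p'}$ in $g_p$.
\end{construction}

The entries are linear forms in $u$, and induction gives $\kappa(p)\ge s-n$. By Lemma~\ref{lem:facial}(ii), the levels depend on $C$ only through $M$. We write $H_G$ and $H_L$ for the matrices attached to $(G,K+b_i)$ and $(G^v,K_L)$.

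\begin{proposition}\label{prop:triangular}
Let $S$ be a set of points of positive level.
\begin{enumerate}
\item If $S$ contains no inner point of level one, then $g_p\in\langle G\rangle$ for all $p\in S$, and
\[
\det H[S]=\det H_G[S\cap Q_1]\cdot\prod_L\det H_L[\tau_v(S\cap L)],
\]
where $L$ runs over the layers and $v$ is the normal of $L$.
\item In all cases, $\det H[S]\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By construction, the reducers of the points of $S$ come from $\Row(G)$. If $p\in S$ is inner, then $g_p$ is supported in $Q_1$.

Let $p\in S$ lie in a layer $L=Q_\lambda^v$, with reducer $(r,j)$. By Lemma~\ref{lem:reducers}(ii), each exponent $p-b_j+b_k$ with $k\in\supp r$ has depth at least $\lambda$. It lies in $L$ exactly when $k\in\supp(\ini_vr)$. Otherwise its depth is larger than $\lambda$, by Lemma~\ref{lem:layers}(ii). Ordering $S$ by depth thus makes $H[S]$ block triangular, with the stated diagonal blocks.

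(ii) We use induction on $s$; for $s=0$ the set $S$ is empty. Let $S_0$ be the set of inner points of level one in $S$. The parameter $u_i$ occurs in $H[S]$ only in the diagonal entries indexed by $S_0$, and there with coefficient $1$. So the coefficient of $u_i^{|S_0|}$ in $\det H[S]$ is $\det H[S\setminus S_0]$. This is nonzero by (i) and the induction hypothesis.
\end{proof}

\section{The Macaulay formula}\label{sec:4}

We now match the $e(v)$ layers with normal $v$ to the poles of order $e(v)$ found in Section~\ref{sec:2}. Throughout, $K$ is a generic padding for $F$ and $Q=P_F+K$.

\subsection{Monomial bases}

\begin{theorem}\label{thm:basis}
Let $s=n$, and let $\cB$ be the set of lattice points of $Q$ of level zero. Then $\{x^p:p\in\cB\}$ is a basis of $\cO_F$ over $\CC(u)$.
\end{theorem}

\begin{proof}
We use induction on $n$. If $n=0$, then $\cO_F=\CC(u)$ and $\cB$ is one point. If $\dim Q<n$, then $\cB$ is empty, and $\cO_F=0$ by Lemma~\ref{lem:flat}. So assume $\dim Q=n\ge1$.

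Inner points have positive level, so $\cB$ is the disjoint union of its intersections with the layers. For a layer $L$ with normal $v$, the induction hypothesis says that $\tau_v(\cB\cap L)$ gives a basis of $\cO_{G^v}$. For general parameters the zero scheme of $G^v$ is reduced, so the matrix
\begin{equation}\label{eq:facialeval}
\big(\eta^{\tau_v(p)}\big),\qquad \eta\text{ a zero of }G^v,\quad p\in\cB\cap L,
\end{equation}
is square and invertible. By Lemmas~\ref{lem:flat} and~\ref{lem:layers}(iii), only vectors $v\in\cV$ occur in Proposition~\ref{prop:asymptotics}. Together with Lemma~\ref{lem:layers}(i), this gives
\[
|\cB|=\sum_{v\in\cV}e(v)N(G^v)=N(F).
\]

It remains to prove linear independence. Specialize $u$ as in Proposition~\ref{prop:asymptotics}, and form the square matrix $(\zeta^p)$, where $\zeta$ runs over the zeros of $F$ and $p$ over $\cB$. Multiply the row $(v,\eta,\theta)$ by $T^{h_Q(v)/e(v)}$ and the column $p$ by $T^{\lambda(p)}$. By \eqref{eq:asymptotics}, the entries become
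\[
\theta^{\langle v,p\rangle}\,\eta^{\tau_v(p)}\,T^{\lambda(p)-\lambda_v(p)}\,(1+o(1)).
\]
By Lemma~\ref{lem:layers}(ii), the exponent of $T$ is zero if the layer of $p$ has normal $v$, and is negative otherwise. As $T\to\infty$, the matrix therefore tends to a block diagonal matrix with one square block for each $v\in\cV$.

Let $(\alpha_p)$ be in the kernel of the block $v$, and let $L_a$ be the layer with normal $v$ on which $\langle v,\cdot\rangle=a$. For each zero $\eta$ of $G^v$, we have
\[
\sum_a\theta^a\sum_{p\in\cB\cap L_a}\alpha_p\,\eta^{\tau_v(p)}=0
\]
for $e(v)$ distinct nonzero values of $\theta$. Since $a$ runs over $e(v)$ consecutive integers, each sum over $\cB\cap L_a$ vanishes. The matrices \eqref{eq:facialeval} are invertible, so $\alpha=0$.

Thus $(\zeta^p)$ is invertible for general $u_j$, $j\neq i$, and all large $T$. A nontrivial relation among the $x^p$ in $\cO_F$ would specialize to a nonzero kernel vector of one of these matrices. So there is no such relation.
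\end{proof}

\subsection{The resultant as a quotient of determinants}

\begin{theorem}\label{thm:macaulay}
Let $s=n+1$, so that all lattice points of $Q$ have positive level. Put $H=H[Q\cap\ZZ^n]$ and $E=H[\{p:\kappa(p)\ge2\}]$. Then $\det E\ne0$ and
\[
\cR_F\doteq\frac{\det H}{\det E}.
\]
The degree of $\cR_F$ is the number of points of level one, and depends only on $M$ and $B$.
\end{theorem}

\begin{proof}
Both determinants are nonzero by Proposition~\ref{prop:triangular}(ii). We use induction on $n$. If $n=0$, then $F$ is a single linear form in $u$. Up to a scalar, this form is both $\cR_F$ and the only entry of $H$, while $E$ is empty. If $\dim Q<n$, both matrices are empty, and $\cR_F=1$ by Lemma~\ref{lem:flat}. So assume $\dim Q=n\ge1$.

Let $\cB$ be the set of inner points of level one, and let $\cD$ be its complement in $Q\cap\ZZ^n$. The set $\cB$ consists of the points of level zero for the square system $G$ with padding $K+b_i$. By Theorem~\ref{thm:basis}, it gives a basis of $\cO_G$.

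In $\cO_G$ we have $g_p=\phi\,x^p$ for $p\in\cB$, because the reducer of $p$ has the form $(r,i)$ and $\phi$ does not depend on $r$. We also have $g_p=0$ for $p\in\cD$. Writing $x^\cB$ and $x^\cD$ for the column vectors of monomials, this reads
\[
\begin{pmatrix}H_{\cB\cB}&H_{\cB\cD}\\H_{\cD\cB}&H_{\cD\cD}\end{pmatrix}
\begin{pmatrix}x^\cB\\x^\cD\end{pmatrix}
=\begin{pmatrix}\phi\,x^\cB\\0\end{pmatrix}.
\]
The block $H_{\cD\cD}=H[\cD]$ is invertible over $\CC(u)$. Eliminating $x^\cD$ shows that the Schur complement
\begin{equation}\label{eq:schur}
H_{\cB\cB}-H_{\cB\cD}H_{\cD\cD}^{-1}H_{\cD\cB}
\end{equation}
represents multiplication by $\phi$ on $\cO_G$. Hence $\det H=\Nm(\phi)\det H[\cD]$. This also holds when $\cB$ is empty.

Let $S$ be the set of inner points of level at least two. For each layer $L$, let $H_L$ and $E_L$ be the two matrices of the theorem for $(G^v,K_L)$. Proposition~\ref{prop:triangular}(i) gives
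\[
\det H[\cD]=\det H_G[S]\prod_L\det H_L,\qquad\det E=\det H_G[S]\prod_L\det E_L.
\]
Each $G^v$ has rank $n$ and $n-1$ variables. By the induction hypothesis and Lemma~\ref{lem:layers}(i),
\[
\frac{\det H}{\det E}=\Nm(\phi)\prod_L\frac{\det H_L}{\det E_L}\doteq\Nm(\phi)\prod_{v\in\cV}\cR_{G^v}^{\,e(v)}.
\]
For primitive $v\notin\cV$ we have $\cR_{G^v}^{e(v)}=1$, by Lemmas~\ref{lem:flat} and~\ref{lem:layers}(iii). So the right-hand side is $\cR_F$ up to a scalar, by Proposition~\ref{prop:poisson}.

The statement about the degree follows because the entries are linear forms, and because $Z_F$ and the levels are determined by $M$ and $B$.
\end{proof}

\begin{remark}
The proof also reduces a generic square vertical system $G$ to an eigenvalue problem. Adjoin an equation $w_0+w_1x_1+\dots+w_nx_n$ with new parameters, and order $w_0$ first. A generic padding for $G$ remains one for the enlarged system. Then \eqref{eq:schur} represents multiplication by this polynomial in the basis of Theorem~\ref{thm:basis}.
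\end{remark}

\subsection{Discriminants}
Let $\cA$ be a finite set that affinely generates $\ZZ^n$, and let $X_\cA$ be its projective toric variety. The discriminant $\Disc_\cA\in\ZZ[u]$ is the irreducible equation of the dual variety of $X_\cA$ if the dual is a hypersurface, and is $1$ otherwise \cite[Chapter 9]{GKZ94}.

The system \eqref{eq:critical} is vertical of rank $n+1$, and its row space consists of the affine functions restricted to $\cA$. The elementary vectors are the affine functions $\ell$ whose zero set is a hyperplane spanned by points of $\cA$. Every row of $H$ is thus the coefficient vector of a polynomial
\[
\sum_{a\in\cA}\frac{\ell(a)}{\ell(a_0)}\,u_a\,x^{p+a-a_0},\qquad a_0\in\cA.
\]

\begin{theorem}\label{thm:disc}
For the system \eqref{eq:critical}, the quotient $\det H/\det E$ is a nonzero rational multiple of $\Disc_\cA$. With the padding of Proposition~\ref{prop:padding}, the size of $H$ is at most $(n+1)^{3n}\Vol(\conv\cA)$.
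\end{theorem}

\begin{proof}
The torus $\TT^n$ embeds as a dense open subset of the smooth locus of $X_\cA$, and $\overline{\pi(\cW_F)}$ is the cone over the dual variety. Suppose that it is a hypersurface. By the biduality theorem \cite[Chapter 1]{GKZ94}, a general tangent hyperplane is then tangent at exactly one smooth point of $X_\cA$, so $d_F=1$. In all cases, therefore, $\cR_F\doteq\Disc_\cA$. Now apply Theorem~\ref{thm:macaulay} and Proposition~\ref{prop:padding}. The scalar is rational because $H$ has rational coefficients.
\end{proof}

Taking $\cA$ to be the vertex set of a product of simplices gives the hyperdeterminant of any format \cite[Chapter 14]{GKZ94}. The following small example shows each step of the construction.

\begin{example}
Let $f=a+bx+cx^2+dx^3$, with the parameters ordered as $b,c,a,d$. Here $P_F=[1,5]$, and the contraction polytopes have length at most $3$. So $K=[0,3]+\delta$ is a generic padding for irrational $\delta\in(0,1)$, and the lattice points of $Q$ are $2,\dots,8$.

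Contracting $b$ leaves the single equation $xf'-f=-a+cx^2+2dx^3$, and $Q_1=[1,7]+\delta$. The only layer is the point $8$, of level one. For the contracted system, the points $4,5,6$ are inner, while $2,3,7$ lie in layers and have level zero. For $F$, the points $4,5,6$ thus have level two, and $2,3,7,8$ have level one. With rows and columns in the order $2,\dots,8$, one choice of reducers gives
\[
H=\begin{pmatrix}
b&2c&3d&0&0&0&0\\
0&b&2c&3d&0&0&0\\
-a&0&c&2d&0&0&0\\
0&-a&0&c&2d&0&0\\
0&0&-a&0&c&2d&0\\
0&0&0&0&\frac32a&b&\frac12c\\
0&0&0&-\frac12a&0&\frac12c&d
\end{pmatrix},\qquad
E=\begin{pmatrix}c&2d&0\\0&c&2d\\-a&0&c\end{pmatrix}.
\]
We have $\det E=c^3-4ad^2$ and
\[
\frac{\det H}{\det E}=-\frac14\big(b^2c^2-4ac^3-4b^3d-27a^2d^2+18abcd\big).
\]
\end{example}

\subsection{The irreducible resultant}
We finally return to systems with any number of variables. As in \cite{CK26}, assume that $M$ has no loops or coloops. An \emph{iterated circuit} is a sequence of subsets $\mathcal C_1,\dots,\mathcal C_k$ of $[m]$, each of size at least two, such that each is a circuit of the contraction of $M$ by the union of the earlier ones. Let $\iota(F)$ be the largest dimension of $\sum_l\conv\{b_j:j\in\mathcal C_l\}$ over all iterated circuits. Checa and Kaihnsa prove that $\overline{\pi(\cW_F)}$ has codimension $s-\iota(F)$ \cite[Theorem B]{CK26}.

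\begin{corollary}\label{cor:general}
Suppose that $\iota(F)=s-1$, so that $\Res_F$ is defined. Choose an iterated circuit attaining $\iota(F)$, and a matrix $\Lambda\in\ZZ^{(s-1)\times n}$ that is injective on the corresponding Minkowski sum. Let $H$ and $E$ be the matrices of Theorem~\ref{thm:macaulay} for $\widetilde F=C(u\star y^{\Lambda B})$. Then $\det H/\det E$ is a positive power of $\Res_F$, up to a nonzero scalar.
\end{corollary}

\begin{proof}
The system $\widetilde F$ has $s-1$ variables and $\iota(\widetilde F)=s-1$. So $\overline{\pi(\cW_{\widetilde F})}$ is a hypersurface. A zero $y$ of $\widetilde F$ gives a zero $x$ of $F$, defined by $x^b=y^{\Lambda b}$. This hypersurface is therefore contained in the irreducible hypersurface $\overline{\pi(\cW_F)}$, and the two are equal. The claim follows from Theorem~\ref{thm:macaulay}.
\end{proof}

Theorem~\ref{thm:macaulay} computes $\deg\cR_F$ from $M$ and $B$. The last example shows that no such formula exists for $\deg\Res_F$.

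\begin{example}\label{ex:octahedron}
Let $n=3$ and $m=6$, with the monomials $x_1,x_1^{-1},x_2,x_2^{-1},x_3,x_3^{-1}$. For distinct $\alpha_1,\dots,\alpha_6\in\CC$, let $C\in\CC^{4\times6}$ have kernel $\{(z_1-\alpha_jz_0)_{j\in[6]}:z\in\CC^2\}$. The matroid $M$ is always uniform of rank four. Put $q_k=(z_1-\alpha_{2k-1}z_0)(z_1-\alpha_{2k}z_0)$. For $u\in\TT^6$, the zeros of $F$ correspond bijectively to the solutions $z\in\CC^2$ of
\[
q_1(z)=u_1u_2,\qquad q_2(z)=u_3u_4,\qquad q_3(z)=u_5u_6.
\]
For general $\alpha$, the $q_k$ are linearly independent and map $\CC^2$ two-to-one onto a quadric cone. Then $\deg\Res_F=4$ and $d_F=2$. For $\alpha=(1,-1,2,-2,3,-3)$, they map $\CC^2$ four-to-one onto a plane. Then $\deg\Res_F=2$ and $d_F=4$. In both cases $\deg\cR_F=8$.
\end{example}

\end{document}
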